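\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}\nolimits}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Nonergodic limits of multiplicative statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find the random curves that arise as limits of rescaled Young diagrams
under an arbitrary multiplicative measure on integer partitions. A limit
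other than a rectangle is random if and only if the partition function has
a singularity of power type. For monotone scalings the random limits are
exactly the stacks of rectangles with Poisson--Dirichlet areas $P_i$ and
widths $Y_iP_i^\gamma$, where $0\le\gamma\le1$ and the $Y_i$ are independent
and identically distributed.
\end{abstract}

\section*{Introduction}

A large random partition can behave in two quite different ways. If all
partitions of $n$ are equally likely, the Young diagram shrunk by $\sqrt n$
in both directions is close to a fixed curve. This goes back to
H.~N.~V.~Temperley~\cite{T}, M.~Szalay and P.~Tur\'an~\cite{ST} and
A.~Vershik~\cite{V}. If the partition is the cycle type of a random
permutation, randomness survives in the limit: the parts divided by $n$
converge to a Poisson--Dirichlet law, as was shown by
J.~F.~C.~Kingman~\cite{K77} and by Vershik and A.~Shmidt~\cite{VS}.

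In both cases the multiplicities of the parts are independent random variables
conditioned on the size of the partition, see~\cite{Fr,ABT}. Vershik~\cite{V}
named such measures \textit{multiplicative}. They are encoded by a product
$F(x)=\prod_k f_k(x^k)$ of power series with nonnegative coefficients. He posed
the problem of finding the limit laws of rescaled diagrams, called a family
\textit{ergodic} if the limit is a single curve, and asked when this happens.

Ergodicity has been proved for many special choices of the factors.
M.~Erlihson and B.~Granovsky~\cite{EG} treated $f_k(z)=e^{b_kz}$ with $b_k$
of power growth. Yu.~Yakubovich~\cite{Y} and L.~Bogachev~\cite{B} treated
$f_k=f^{b_k}$ under regularity assumptions on $f$ and $b_k$. For Poisson
multiplicities, and before conditioning on the size, I.~Fatkullin with
V.~Slastikov~\cite{FS} and with J.~Xue~\cite{FX} sorted the limits according
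to the behavior of the weights.

Less is known about the nonergodic case. The available theorems give
sufficient conditions for convergence to the Poisson--Dirichlet law, see
\cite{H,ABT,Z}. Yakubovich~\cite{Y} observed that the Ewens measure is
essentially the only well studied nonergodic example, and pointed to this
scarcity as an obstacle to answering Vershik's question. We know of no earlier
result that restricts the random limits of a general multiplicative measure.

In this paper the factors $f_k$ are arbitrary. Suppose that the rescaled
diagrams converge in distribution and that the limit is not almost surely a
rectangle. We show that the behavior of $F$ at its radius of convergence $\rho$
alone decides whether the family is ergodic: the limit is random if and only if
$\rho<\infty$ and $(\rho-x)F'(x)/F(x)$ stays bounded as $x\nearrow\rho$
(Theorem~\ref{thm:erg}). We then identify the random limits
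(Theorem~\ref{thm:main}). If the scaling sequence is nondecreasing or regularly
varying, or if the limit has no fixed discontinuities, then
$(\rho-x)F'(x)/F(x)$ converges to some $\theta>0$ and the limit is
\[
\varphi(t)=\sum_{i\ge1}Y_i^{-1}P_i^{1-\gamma}\,\one(t<Y_iP_i^\gamma).
\]
Here $(P_i)$ has the Poisson--Dirichlet law $\PD(\theta)$, the $Y_i$ are
independent and identically distributed, and $0\le\gamma\le1$. Conversely,
every such curve and every random rectangle is the limit of some multiplicative
family (Theorem~\ref{thm:conv}). The Ewens measure is the case $\gamma=1$,
$Y_i=1$. Thus all these nonergodic limits are built from the Ewens limit by
reshaping its parts. Our theorems concern the limits that exist; they give no
criterion for convergence of a given family.

No local limit theorem is available in this generality. We argue in the
opposite direction, from the conditioned measures to the unconditioned ones,
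and reach a random measure with independent increments whose shape, up to a
shift, is independent of its mass. Without the shift such a measure is a gamma
process by the theorem of E.~Lukacs~\cite{Lu}; see \cite{Fe,TVY} for the role
of this independence. The main work is to control the shift. The
differential inequality for the mean used in Section~\ref{sec:erg} is familiar
from P.~Rosenbloom's work on entire functions~\cite{R}. A related alternative,
between normal and gamma limits of scalar exponential families, was found
in~\cite{BKR}.

Section~\ref{sec:mult} contains the definitions, and Section~\ref{sec:erg} the
criterion for ergodicity. In Section~\ref{sec:gce} we determine the limits in
the grand canonical ensemble. The classification in the small canonical
ensemble and its converse are proved in Section~\ref{sec:sce}. Examples are
collected in Section~\ref{sec:ex}.

\section{Multiplicative families}\label{sec:mult}

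Let $\CP(n)$ be the set of partitions of $n$. Write $R_k=R_k(\lambda)$ for the
multiplicity of the part $k$ in $\lambda$, and $N=\sum_k kR_k$ for the size.

\begin{definition}
Let $f_k(z)=\sum_{j\ge0}g_{k,j}z^j$, $k\ge1$, be power series with $g_{k,0}=1$
and $g_{k,j}\ge0$. Suppose that the \textit{partition function}
\[
F(x)=\prod_{k\ge1}f_k(x^k)=\sum_{n\ge0}a_nx^n
\]
has all $a_n>0$ and has radius of convergence $\rho\in(0,\infty]$. The
probability measures
$\mu^{(n)}\{\lambda\}=a_n^{-1}\prod_kg_{k,R_k(\lambda)}$ on $\CP(n)$ form a
\textit{multiplicative family}.
\end{definition}

This is the whole class defined in~\cite{V,Y}. The measure $\mu^{(n)}$ is the
\textit{small canonical ensemble}. For $0<x<\rho$ the \textit{grand canonical
ensemble} is the mixture $\mu_x=F(x)^{-1}\sum_na_nx^n\mu^{(n)}$. Under $\mu_x$
the multiplicities are independent, and conditioning on $N=n$ gives
$\mu^{(n)}$. We have
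\begin{equation}\label{eq:mean}
\BE_xN=\frac{xF'(x)}{F(x)},\qquad
x\frac{d}{dx}\,\frac1{\BE_xN}=-\frac{\Var_xN}{(\BE_xN)^2}.
\end{equation}

If $\rho<\infty$, replacing $g_{k,j}$ by $g_{k,j}\rho^{kj}$ leaves $\mu^{(n)}$
unchanged and makes $\rho=1$. In proofs we always do so, and put
\[
x=e^{-s},\qquad m(s)=\BE_xN.
\]
As $s\to0$, the product $sm(s)$ is asymptotically equivalent to the quantity
$(\rho-x)F'(x)/F(x)$ in the original variable. The letters $c,C$ denote
positive constants whose values may change. For regular variation we refer
to~\cite{BGT}.

\subsection*{Scaling limits}

Let $\CS$ be the set of nonincreasing right-continuous functions on
$(0,\infty)$ with unit integral, equipped with the $L^1$ distance. Given
positive numbers $\alpha^{(n)}$, the scaled Young diagram of
$\lambda\in\CP(n)$ is the element
\[
\widetilde\varphi^{(n)}_\lambda(t)=\frac{\alpha^{(n)}}n
\sum_{k>\alpha^{(n)}t}R_k(\lambda)
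\]
of $\CS$.

\begin{definition}
A random element $\varphi$ of $\CS$ is a \textit{scaling limit} of the family
if, for some sequence $\alpha^{(n)}$, the diagrams
$\widetilde\varphi^{(n)}_\lambda$ under $\mu^{(n)}$ converge to $\varphi$ in
distribution. A family with a nonrandom scaling limit is \textit{ergodic}.
\end{definition}

By Scheff\'e's lemma, convergence in $\CS$ is the same as convergence at all
continuity points of the limit. So this notion of ergodicity agrees with that
of~\cite{Y}.

It is convenient to record how the area of a diagram is distributed among rows
of different lengths, on a logarithmic scale. The formula
\[
\varphi(t)=\int_{(\log t,\infty)}e^{-y}\,\Pi(dy)
\]
defines a homeomorphism between $\CS$ and the space of probability measures
$\Pi$ on $\BR$ with the weak topology. Let $\tau_a$ denote the shift of a
measure by $a$, and put
\[
\xi=\sum_kkR_k\,\delta_{\log k},\qquad A_n=\log\alpha^{(n)},\qquad
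\Pi^{(n)}=n^{-1}\tau_{-A_n}\xi .
\]
Then $\Pi^{(n)}$ corresponds to $\widetilde\varphi^{(n)}_\lambda$. From now on
$\Pi$ is the random measure corresponding to a scaling limit $\varphi$, and
$\nu=\BE\Pi$. We call $\varphi$ a \textit{rectangle} if $\Pi$ is a point mass.
A \textit{fixed discontinuity} is a point at which $\varphi$ jumps with
positive probability; such points correspond to the atoms of $\nu$. The
measures $\Pi^{(n)}$ are tight and are supported in $[-A_n,\log n-A_n]$, so
\begin{equation}\label{eq:range}
-C\le A_n\le\log n+C.
\end{equation}

Let $z_1>z_2>\dots$ be the points of a Poisson process on $(0,\infty)$ with
intensity $\theta z^{-1}e^{-z}dz$, where $\theta>0$. Their sum $Z$ has the
gamma law with parameter $\theta$ and is independent of the sequence
$P_i=z_i/Z$, whose law is denoted by $\PD(\theta)$. In size-biased order the
$P_i$ are distributed as $W_1,(1-W_1)W_2,\dots$, where the $W_i$ are independent
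and $\prob(1-W_i\le t)=t^\theta$. See \cite[Ch.~9]{K93} for these facts. We let
$\PD(0)$ consist of a single part $P_1=1$.

\begin{definition}
Let $\theta\ge0$, $\gamma\in\BR$, and let $H$ be a probability law on
$(0,\infty)$. Take $(P_i)$ with law $\PD(\theta)$ and, independently, a sequence
of independent variables $Y_i$ with law $H$. The random element of $\CS$
corresponding to
\begin{equation}\label{eq:PD}
\Pi=\sum_iP_i\,\delta_{\gamma\log P_i+\log Y_i}
\end{equation}
is the \textit{Poisson--Dirichlet diagram} with parameters
$(\theta,\gamma,H)$.
\end{definition}

This is the curve displayed in the Introduction. For $\theta=0$ it is a
rectangle of width $Y_1$. For $\gamma=0$ the measure~\eqref{eq:PD} is the
Dirichlet process of~\cite{Fe}.

\begin{remark}
Unless the diagram is almost surely a rectangle, its law determines $\theta$
and $\gamma$. If $\gamma\ne0$ or $H$ has no atoms, then $\nu$ has no atoms and
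the points in~\eqref{eq:PD} are almost surely distinct. The masses of the atoms
then give $\theta$. By the law of large numbers, $\gamma$ is the only number for
which the empirical distribution of
\begin{equation}\label{eq:emp}
\text{position}-\gamma\log(\text{mass})
\end{equation}
over the $r$ heaviest atoms converges weakly as $r\to\infty$. In the remaining
case $\nu$ has atoms, $\gamma=0$, and $\theta$ is found from
$\BE\,\Pi(B)\Pi(B^c)=\frac\theta{\theta+1}\nu(B)\nu(B^c)$.
\end{remark}

\section{Ergodicity}\label{sec:erg}

Throughout this section the family has a scaling limit $\varphi$ that is not
almost surely a rectangle. The sequence $\alpha^{(n)}$ is arbitrary.

\begin{lemma}\label{lem:upper}
If $\rho<\infty$ then $F(\rho)=\infty$. In all cases $N\to\infty$ in
$\mu_x$-probability as $x\nearrow\rho$, and $\Var_xN\le C(\BE_xN)^2$ for $x$
close to $\rho$.
\end{lemma}

\begin{proof}
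There are $b\in\BR$ and $\eps>0$ such that $\Pi(-\infty,b)>\eps$ and
$\Pi(b,\infty)>\eps$ with probability greater than $\eps$. These inequalities
define an open set of measures. Hence for $n\ge n_0$, with
$\mu^{(n)}$-probability at least $\eps$, the parts $k\le\alpha^{(n)}e^b$ and the
parts $k>\alpha^{(n)}e^b$ each have total size at least $\eps n$. The weight of a
partition is the product of the weights of these two pieces, so
\begin{equation}\label{eq:conv}
\eps a_n\le\sum_{\eps n\le j\le(1-\eps)n}a_ja_{n-j},\qquad n\ge n_0.
\end{equation}

Suppose that $\rho=1$ and $F(1)<\infty$. Put $\delta=\eps/8$. Choose
$n_1\ge n_0$ with $\sum_{j\ge\eps n_1}a_j<\delta$, and then $x_0>1$ with
$\sum_{\eps n_1\le j<n_1}a_jx_0^j<\delta$. By~\eqref{eq:conv} the polynomial
$G_T(x)=\sum_{n_1\le n\le T}a_nx^n$ satisfies $\eps G_T\le(\delta+G_T)^2$ on
$[1,x_0]$. So it cannot take the value $\delta$ there. Since $G_T(1)<\delta$, we
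get $G_T(x_0)<\delta$ for every $T$, which contradicts $\rho=1$. Thus
$F(\rho)=\infty$, and $\mu_x\CP(n)\to0$ for each $n$. For $\rho=\infty$ the last
relation follows from $a_{n+1}>0$.

On the event described above $\sum_{k\ne l}kR_k\,lR_l\ge2\eps^2n^2$.
Independence therefore gives
\[
(\BE_xN)^2\ge\BE_x\sum_{k\ne l}kR_k\,lR_l\ge2\eps^3\bigl(\BE_xN^2-n_0^2\bigr).
\]
As $\BE_xN\to\infty$, the bound on the variance follows.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\varphi$ is random, then $\Var_xN\ge c(\BE_xN)^2$ for $x$ close to $\rho$.
\end{lemma}

\begin{proof}
Suppose that $\Var_xN/(\BE_xN)^2\to0$ along a sequence $x_j\nearrow\rho$. By
Kolmogorov's maximal inequality,
\[
\sup_b\bigl|\xi(-\infty,b]-\BE_{x_j}\xi(-\infty,b]\bigr|\big/\BE_{x_j}N\to0
\]
in probability. Let $\Delta_j$ be the uniform distance between the distribution
functions of $\xi/N$ and of the nonrandom measure $\BE_{x_j}\xi/\BE_{x_j}N$ (put
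$\Delta_j=1$ if $N=0$). Then $\BE_{x_j}\Delta_j\to0$. Since $\mu_{x_j}$ is a
mixture of the $\mu^{(n)}$ and $N\to\infty$ in probability, there are
$n_j\to\infty$ such that the mean of $\Delta_j$ under $\mu^{(n_j)}$ tends to
zero. The uniform distance is invariant under shifts. So the distance between
two independent copies of $\Pi^{(n_j)}$ tends to zero in probability, and $\Pi$
is nonrandom.
\end{proof}

\begin{lemma}\label{lem:det}
If $\varphi$ is nonrandom and $\rho=1$, then $sm(s)\to\infty$ as $s\to0$.
\end{lemma}

\begin{proof}
Take two points of the support of $\Pi$, and $\delta>0$ less than a third of the
distance between them. Let $J$ run over the intervals $(i\delta,(i+1)\delta]$,
$i\in\mathbb Z$. The $\delta$-neighborhoods of the two points have positive
$\Pi$-measure. No translate of an interval $J$ meets both, and each is covered by
three adjacent translates. Hence for some $\eps>0$ the inequalities
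\begin{equation}\label{eq:spread}
\eps N\le\max_J\xi(J)\le(1-\eps)N
\end{equation}
hold with probability tending to one under $\mu^{(n)}$, and so also under
$\mu_x$.

Suppose that $sm(s)\le C_0$ along a sequence $s\to0$, and write $m=m(s)$. Fix
$K>4/\eps^2$ and choose $s'<s$ with $m(s')=Km$. Put $x'=e^{-s'}$. By
Lemma~\ref{lem:upper} and the Paley--Zygmund and Markov inequalities,
$\mu_{x'}\{Km/2\le N\le CKm\}\ge c$. Since $F(x')\ge F(x)$, we have
$\mu_x\{\lambda\}\ge e^{-sN(\lambda)}\mu_{x'}\{\lambda\}$. Therefore
\begin{equation}\label{eq:large}
\mu_x\{N\ge Km/2\}\ge ce^{-C_0CK}.
\end{equation}

Consider the events $E_J=\{\xi(J)\ge\eps Km/2,\ \xi(J^c)\le2m\}$. They are
disjoint, and each violates the upper bound in~\eqref{eq:spread}, so
$\sum_J\mu_x(E_J)\to0$. On the other hand, $\xi(J)$ and $\xi(J^c)$ are
independent, and $\mu_x\{\xi(J^c)\le2m\}\ge1/2$. By the lower bound
in~\eqref{eq:spread},
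\[
\sum_J\mu_x(E_J)\ge\tfrac12\mu_x\bigl\{\max_J\xi(J)\ge\eps Km/2\bigr\}
\ge\tfrac12\mu_x\{N\ge Km/2\}-o(1).
\]
This contradicts~\eqref{eq:large}.
\end{proof}

\begin{thm}\label{thm:erg}
Let a multiplicative family have a scaling limit $\varphi$ that is not almost
surely a rectangle. Then exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] The limit is nonrandom, and either $\rho=\infty$ or
$(\rho-x)F'(x)/F(x)\to\infty$ as $x\nearrow\rho$.
\item[\rm(ii)] The limit is random, $\rho<\infty$, and $(\rho-x)F'(x)/F(x)$ is
bounded away from zero and infinity as $x\nearrow\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
For a nonrandom limit use Lemma~\ref{lem:det}. Let the limit be random. By
Lemmas~\ref{lem:upper} and~\ref{lem:lower} and formula~\eqref{eq:mean}, the
derivative of $1/\BE_xN$ with respect to $\log x$ lies in $[-C,-c]$ for $x$
close to $\rho$. The function $1/\BE_xN$ is positive, so $\rho<\infty$. It tends
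to zero as $x\nearrow\rho$, so integration gives $cs\le1/m(s)\le Cs$.
\end{proof}

\section{Limits in the grand canonical ensemble}\label{sec:gce}

In this section we are in case (ii) of Theorem~\ref{thm:erg}. Thus $\rho=1$,
and for small $s$
\begin{equation}\label{eq:bounds}
c\le sm(s)\le C,\qquad c\le s^2\Var_xN\le C.
\end{equation}
Under $\mu_x$ we have $s\xi=sN\,\tau_{A_N}\Pi^{(N)}$, and we first pass to the
limit in this identity. A random measure is called \textit{completely random} if
its values on disjoint Borel sets are independent.

\begin{lemma}\label{lem:triple}
There is a function $A^*(s)$ such that every sequence $s\to0$ has a subsequence
along which $(sN,\,A_N-A^*(s),\,\Pi^{(N)})$ converges in distribution to a triple
$(Z,A,\Pi)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Pi$ has the law of the scaling limit and is independent of
$(Z,A)$.
\item[\rm(b)] The measure $\eta=Z\tau_A\Pi$ is completely random.
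\item[\rm(c)] $Z>0$ almost surely. For every $u>0$ there is a probability
measure $\prob^u$ with density proportional to $e^{(1-u)Z}$, and
\[
c\le u\,\BE^uZ\le C,\qquad c\le u^2\Var^uZ\le C.
\]
\end{enumerate}
Along this subsequence $sm(s)\to\BE Z$.
\end{lemma}

\begin{proof}
For fixed $u>0$ and small $s$, by~\eqref{eq:bounds}, the quantity
\[
\BE_xe^{(1-u)sN}=\frac{F(x^u)}{F(x)}=\exp\Bigl(-\int_s^{us}m(v)\,dv\Bigr)
\]
lies between $u^{-c}$ and $u^{-C}$. Hence $sN$ is tight in $(0,\infty)$ as
$s\to0$, and all the variables $(sN)^re^{(1-u)sN}$ are uniformly integrable.
Weighting $\mu_x$ by $e^{(1-u)sN}$ gives $\mu_{x^u}$. So (c) and the last
assertion hold for any limit in distribution of $sN$.

Let $\bar\xi=\BE_x(s\xi)$, a measure of mass at least $c$, and let $A^*(s)$ be
its median. The atoms of $\xi$ at different points are independent, so for $R>0$
\[
\bar\xi^{\otimes2}\{|y-y'|>R\}
=\BE_x\Bigl[(sN)^2\,(\Pi^{(N)})^{\otimes2}\{|y-y'|>R\}\Bigr].
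\]
The right side tends to zero as $R\to\infty$, uniformly in small $s$, because
the $\Pi^{(n)}$ are tight. The left side is at least
$\frac c2\,\bar\xi\{|y-A^*(s)|>R\}$. Now if $sN\ge\delta$,
$\Pi^{(N)}[-R,R]\ge1/2$ and $|A_N-A^*(s)|>2R$, then $s\xi$ gives mass at least
$\delta/2$ to the set $\{|y-A^*(s)|>R\}$. By Markov's inequality, $A_N-A^*(s)$
is tight. Thus convergent subsequences exist.

Given $N=n$, the law of $\Pi^{(N)}$ depends only on $n$ and converges as
$n\to\infty$. Since $N\to\infty$ in probability, (a) follows. Finally, $\eta$ is
the limit in distribution of the completely random measures
$s\tau_{-A^*(s)}\xi$. So its integrals of bounded continuous functions with
disjoint supports are independent. This extends to indicators of disjoint
compact sets by approximation from above, and then to disjoint Borel sets by
inner regularity of $\BE\eta$.
\end{proof}

We call $(Z,A,\Pi)$ a \textit{limit triple}. Properties (a) and (b) hold under
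every $\prob^u$, with the same law of $\Pi$. Put $M_u=\BE^u\eta$. By (b), the
law of $\eta(B)$ under $\prob^u$ is its law under $\prob$ weighted by
$e^{(1-u)\eta(B)}$. Hence
\begin{equation}\label{eq:laplace}
\frac{\partial M_u(B)}{\partial u}=-\Var^u\eta(B),\qquad
\ell_u(B):=\BE e^{-u\eta(B)}=\exp\Bigl(-\int_1^{1+u}M_v(B)\,dv\Bigr).
\end{equation}
Together with (c) this gives, for all Borel sets $B$ and $0<v\le u$,
\begin{equation}\label{eq:doubling}
\ell_u(B)\ge(1+u)^{-C},\qquad \ell_u(B)\ge(v/u)^C\ell_v(B).
\end{equation}
In particular $\prob(Z<z)>0$ for every $z>0$. The set $D_r\subset\BR^r$ of
points with distinct coordinates is a countable disjoint union of products of
pairwise disjoint sets. Therefore
\begin{equation}\label{eq:offdiag}
\BE^u\eta^{\otimes r}=M_u^{\otimes r}\quad\text{on }D_r.
\end{equation}

We shall use twice the following observation. Suppose that
$\BE^uZ^2/(\BE^uZ)^2$ does not depend on $u$. By (c) it equals $1+1/\theta$ with
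$0<\theta<\infty$. Then $1/\BE^uZ$ has derivative $1/\theta$ and vanishes as
$u\to0$. Thus
\begin{equation}\label{eq:gamma}
\BE^uZ=\theta/u,
\end{equation}
and $Z$ has the gamma law with parameter $\theta$ by~\eqref{eq:laplace}.

Call a limit triple \textit{of type} $(\theta,\gamma)$ if $Z$ has the gamma law
with parameter $\theta>0$, the variable $A-\gamma\log Z$ is constant, and $\Pi$
has the law~\eqref{eq:PD} for some $H$. The first case to consider is Lukacs'
theorem; we include its short proof.

\begin{lemma}\label{lem:const}
If $A$ is constant, the triple is of type $(\theta,0)$ for some $\theta$.
\end{lemma}

\begin{proof}
We may assume $A=0$, so that $M_u=(\BE^uZ)\,\nu$. Choose a half-line $B$ with
$\kappa=\BE\,\Pi(B)\Pi(B^c)>0$. Independence of $\eta(B)$ and $\eta(B^c)$ gives
$\kappa\,\BE^uZ^2=\nu(B)\nu(B^c)(\BE^uZ)^2$, so \eqref{eq:gamma} holds.
By~\eqref{eq:laplace}, $\ell_u(B)=(1+u)^{-\theta\nu(B)}$ for every Borel set
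$B$. Thus $\eta$ has the same finite-dimensional distributions as
$\sum_iz_i\delta_{y_i}$, with $z_i$ as in Section~\ref{sec:mult} and independent
$y_i$ of law $\nu$.
\end{proof}

\begin{lemma}\label{lem:diffuse}
If $M_1$ has no atoms, the triple is of type $(\theta,\gamma)$ for some $\theta$
and $\gamma$.
\end{lemma}

\begin{proof}
The measures $M_u$ are mutually equivalent, so none has atoms, and
$M_u^{\otimes r}$ is carried by $D_r$. Taking $r=2$ in~\eqref{eq:offdiag} gives
\[
(\BE^uZ)^2=\BE^uZ^2\cdot\BE\,\Pi^{\otimes2}(D_2).
\]
Hence \eqref{eq:gamma} holds, and $\BE^uZ^r$ is proportional to $u^{-r}$.

Let $\widehat M_u$ be the Fourier transform of $M_u$, and let
$\chi_u=u\widehat M_u/\theta$ be the corresponding characteristic function. If
$t_1+\dots+t_r=0$, the integral of $\exp(\ii\sum t_jy_j)$ over $D_r$ with respect
to $\eta^{\otimes r}$ does not involve $A$: it is $Z^r$ times a bounded function
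of $\Pi$. By (a) and~\eqref{eq:offdiag}, the product $\prod_j\chi_u(t_j)$ does
not depend on $u$.

The case $r=2$ shows that $|\chi_u|=|\chi_1|$. The case $r=3$ shows that the
continuous function $\chi_u/\chi_1$ is multiplicative near zero, so there it
equals $e^{\ii th(u)}$ for some real $h(u)$. For an arbitrary $t$ use the
arguments $t,-t/r,\dots,-t/r$ with $r$ large. We obtain
\begin{equation}\label{eq:shift}
\chi_u(t)=e^{\ii th(u)}\chi_1(t),\qquad t\in\BR.
\end{equation}

To find $h$, put $\eta_2=\sum_y\eta\{y\}^2\delta_y$. By~\eqref{eq:offdiag} and
\eqref{eq:laplace},
\[
\BE^u\eta_2(B)=\Var^u\eta(B)=-\partial_uM_u(B).
\]
As in~\eqref{eq:offdiag}, $\BE^u(\eta_2\otimes\eta)=\BE^u\eta_2\otimes M_u$ on
$D_2$. Integrate $e^{\ii t(y-y')}$ over $D_2$. The integral with respect to
$\eta_2\otimes\eta$ is $Z^3$ times a bounded function of $\Pi$. Hence
$\partial_u\widehat M_u(t)\cdot\overline{\widehat M_u(t)}$ is proportional to
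$u^{-3}$, while $|\widehat M_u(t)|^2$ is proportional to $u^{-2}$. So for each
small $t$ the ratio $\widehat M_u(t)/\widehat M_1(t)$ is a complex power of $u$.
By~\eqref{eq:shift}, $h$ is measurable and $h(uv)=h(u)+h(v)$. Thus
$h(u)=-\gamma\log u$ for some real $\gamma$.

By Kingman's theorem~\cite{K67}, a completely random measure with finite mean and
no fixed atoms is the sum of a nonrandom measure and of $\sum_iz_i\delta_{y_i}$,
where the pairs $(z_i,y_i)$ form a Poisson process. Since $Z$ has the gamma law,
uniqueness in the L\'evy--Khinchin formula shows that the nonrandom part of
$\eta$ vanishes, and that the intensity is $\theta z^{-1}e^{-z}dz\,K(z,dy)$ for
a probability kernel $K$. Under $\prob^u$ the factor $e^{-z}$ becomes $e^{-uz}$.
Therefore
\[
\int_0^\infty e^{-uz}\widehat K(z,t)\,dz=u^{-1-\ii\gamma t}\chi_1(t)
=\frac{\chi_1(t)}{\Gamma(1+\ii\gamma t)}\int_0^\infty e^{-uz}z^{\ii\gamma t}\,dz.
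\]
By uniqueness of the Laplace transform and continuity in $t$, there is a
probability measure $K_0$ such that $K(z,\cdot)=\tau_{\gamma\log z}K_0$ for almost
all $z$. It follows that $\eta=Z\tau_{\gamma\log Z}\Pi^*$, where $\Pi^*$ has the
law~\eqref{eq:PD} with $\log Y_i$ distributed as $K_0$.

It remains to prove that $D=A-\gamma\log Z$ is constant. We have
$\Pi^*=\tau_D\Pi$. The points $y_i$ are almost surely distinct, because $M_1$ has
no atoms. So the empirical distributions of~\eqref{eq:emp} for $\Pi^*$ converge
almost surely to $K_0$, and those for $\Pi$ converge to $\tau_{-D}K_0$. Thus $D$
is a function of $\Pi$. By (a) it is also independent of $\Pi$, so it is
constant.
\end{proof}

These two lemmas leave open the possibility that $A$ is nonconstant and has
atoms, as would happen if the part sizes and the scaling were confined to a
geometric progression. We rule this out for monotone scalings. Call a limit
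triple \textit{monotone} if $(Z-Z')(A-A')\ge0$ almost surely for an independent
copy $(Z',A')$ of $(Z,A)$.

\begin{lemma}\label{lem:mono}
In a monotone triple, either $A$ is constant or its law has no atoms.
\end{lemma}

\begin{proof}
Let $A$ be nonconstant. Choose $a'<a''$ with $\prob(A\le a')>0$ and
$\prob(A\ge a'')>0$, and put $d=a''-a'$. Choose $z'>0$ with
$\prob(A\le a',Z\ge z')>0$. By monotonicity,
\begin{equation}\label{eq:mono}
A\le a'\quad\text{almost surely on }\{Z<z'\}.
\end{equation}
Choose also $z''\ge z'$ with $p=\prob(A\ge a'',Z\le z'')>0$.

\smallskip
First we show that intervals of length $d$ are empty with positive probability.
Fix $b\in\BR$ and $0<y_1<y_2<z'$. Put $B=(-\infty,b]$ and
$\pi_b=\prob(y_1\le\eta(B^c)\le y_2)$. If $y_1\le\eta(B^c)\le y_2$ and
$\eta(B)<z'-y_2$, then $y_1\le Z<z'$, and so $\eta(B)\ge y_1\Pi(B-a')$
by~\eqref{eq:mono}. Since $\eta(B)$ and $\eta(B^c)$ are independent,
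\[
\pi_b\,\ell_u(B)\le e^{-u(z'-y_2)}+\BE e^{-uy_1\Pi(B-a')}.
\]
On the event $\{A\ge a'',Z\le z''\}$ we have $\eta(B+d)\le z''\Pi(B-a')$. Using
(a) and then~\eqref{eq:doubling}, we get
\[
p\,\BE e^{-uy_1\Pi(B-a')}\le\ell_{uy_1/z''}(B+d)
\le(z''/y_1)^C\,\ell_u(B)\,\ell_u((b,b+d]).
\]
Combine the two inequalities, divide by $\ell_u(B)\ge(1+u)^{-C}$, and let
$u\to\infty$. The result is
\begin{equation}\label{eq:empty}
\prob\bigl(\eta(b,b+d]=0\bigr)\ge p\,(y_1/z'')^C\,\pi_b.
\end{equation}
The left side is positive for every $b$. This is clear if
$\prob(\eta(B^c)=0)>0$. Otherwise $0<\eta(B^c)<z'$ with positive probability,
and $\pi_b>0$ for suitable $y_1,y_2$. Moreover, if $\prob(y_1<Z<y_2)>0$, then
$\pi_b$ is bounded away from zero as $b\to-\infty$. So for every $b_0$ there is
$c>0$ such that
\begin{equation}\label{eq:empty2}
\prob(\eta(J)=0)\ge c\quad\text{for all }J=(jd,(j+1)d]\text{ with }
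j\in\mathbb Z,\ jd\le b_0.
\end{equation}

\smallskip
Next we find infinitely many of these intervals, each carrying mass of its own
scale. By \eqref{eq:offdiag}, (a) and (c), there is $R$ such that for all $u$
\[
M_u^{\otimes2}\{|y-y'|>R\}=\BE^uZ^2\cdot\BE\,\Pi^{\otimes2}\{|y-y'|>R\}
\le\tfrac12M_u(\BR)^2.
\]
Hence some interval of length $2R$ carries at least half of $M_u$.
By~\eqref{eq:mono}, for a suitable $b_0$ and all large $u$,
\[
M_u(b_0,\infty)\le\nu(b_0-a',\infty)\,\BE^uZ+\BE^uZ^2/z'\le\tfrac14M_u(\BR).
\]
So for each large $u$ one of the intervals in~\eqref{eq:empty2} satisfies
$uM_u(J)\ge c$. For a fixed such interval, the function $M_u(J)$ is
nonincreasing, and it is integrable on $(1,\infty)$ by \eqref{eq:laplace}
and~\eqref{eq:empty2}. Thus $uM_u(J)\to0$. We can therefore choose distinct
intervals $J_1,J_2,\dots$ satisfying~\eqref{eq:empty2}, and numbers $u_i\ge4$,
with $u_iM_{u_i}(J_i)\ge c$. By~\eqref{eq:laplace},
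$\ell_{u_i/4}(J_i)\ge e^{c/2}\ell_{u_i}(J_i)$. In view of~\eqref{eq:empty2}, for
a smaller $c$,
\begin{equation}\label{eq:gap}
\ell_{u_i/4}(J_i)-\ell_{u_i}(J_i)\ge c,\qquad i=1,2,\dots.
\end{equation}

In particular, each $\eta(J_i)$ is zero with probability at least $c$ and
positive with probability at least $c$. By a theorem of P.~L\'evy~\cite{Le}, a
convergent sum of independent variables can have an atom only if the product of
the largest atoms of the summands is positive. Hence $Z$ has no atoms.

\smallskip
Finally, put
\[
S_r(v)=\frac1r\sum_{i\le r}e^{-vu_i\eta(J_i)},\qquad v>0.
\]
These functions are nonincreasing, and $|vS_r'(v)|\le1$. Choose a sequence
$r\to\infty$ along which $\BE S_r$ converges pointwise to a function $\Lambda$.
By the strong law of large numbers and equicontinuity, almost surely
$S_r(v)\to\Lambda(v)$ for all $v>0$ along this sequence. The function $\Lambda$
is monotone, and it is nonconstant by~\eqref{eq:gap}. So the functions
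$\Lambda(\cdot/z)$, $z>0$, are pairwise different.

Suppose that $\prob(A=a)>0$. On this event
\[
\Lambda(v/Z)=\lim_r\frac1r\sum_{i\le r}e^{-vu_i\Pi(J_i-a)},\qquad v>0,
\]
so $Z$ is a function of $\Pi$ there. But $Z$ and $\Pi$ are independent given
$A=a$. Thus $Z$ is constant on $\{A=a\}$, which is impossible since $Z$ has no
atoms.
\end{proof}

\begin{thm}\label{thm:gce}
In case {\rm(ii)} of Theorem~\ref{thm:erg}, suppose that $\alpha^{(n)}$ is
nondecreasing or regularly varying, or that $\varphi$ has no fixed
discontinuities. Then there are $\theta>0$ and $\gamma\in\BR$ such that all limit
triples are of type $(\theta,\gamma)$.
\end{thm}

\begin{proof}
We have $M_1\{y\}=\BE[Z\,\nu\{y-A\}]$. So Lemma~\ref{lem:diffuse} applies
whenever $\nu$ or $A$ has no atoms. This covers limits without fixed
discontinuities.

If $\alpha^{(n)}$ is nondecreasing, the inequality defining monotone triples
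holds before the limit and passes to it. If $\alpha^{(n)}$ is regularly varying
with index $\gamma'$, then $\gamma'\ge0$ by~\eqref{eq:range}, and
$A-\gamma'\log Z$ is constant in every limit triple. In both cases all limit
triples are monotone. By Lemma~\ref{lem:mono}, either Lemma~\ref{lem:const} or
Lemma~\ref{lem:diffuse} applies to each of them.

The type does not depend on the triple, because the law of $\Pi$ determines
$\theta$ and $\gamma$ by the remark in Section~\ref{sec:mult}.
\end{proof}

\section{Limits in the small canonical ensemble}\label{sec:sce}

We can now state the classification.

\begin{thm}\label{thm:main}
Let a multiplicative family have a scaling limit $\varphi$ that is random and is
not almost surely a rectangle. Suppose that $\alpha^{(n)}$ is nondecreasing or
regularly varying, or that $\varphi$ has no fixed discontinuities. Then
$\rho<\infty$, the limit
\[
\theta=\lim_{x\nearrow\rho}\frac{(\rho-x)F'(x)}{F(x)}\in(0,\infty)
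\]
exists, and $\varphi$ is a Poisson--Dirichlet diagram with parameters
$(\theta,\gamma,H)$ for some $\gamma\in[0,1]$ and some $H$. If $\alpha^{(n)}$ is
nondecreasing or regularly varying, then it is regularly varying with
index~$\gamma$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:gce} gives the form of $\varphi$, with a real $\gamma$. Together
with Lemma~\ref{lem:triple} it shows that $sm(s)\to\theta$ and that $sN$
converges in distribution to the gamma law. It also shows that for some function
$b(s)$
\begin{equation}\label{eq:center}
A_N-\gamma\log(sN)-b(s)\to0\quad\text{in $\mu_x$-probability};
\end{equation}
one may take for $b(s)$ a median of $A_N-\gamma\log(sN)$.

The density of $\mu_x$ with respect to $\mu_{\sqrt x}$ is at most
$F(\sqrt x)/F(x)\le C$. So \eqref{eq:center} with $s/2$ in place of $s$ also
holds in $\mu_x$-probability. Comparing the two relations we find
$b(s/2)-b(s)\to\gamma\log2$, and hence $b(2^{-j})/j\to\gamma\log2$. By
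\eqref{eq:range} and~\eqref{eq:center}, $-C\le b(s)\le\log(1/s)+C$. Therefore
$0\le\gamma\le1$.

Let $\alpha^{(n)}$ be nondecreasing, and fix $0<\eps<z$. The gamma law charges
every interval of $(0,\infty)$. So, by~\eqref{eq:center}, for small $s$ each of
the ranges $z-\eps<sn<z$ and $z<sn<z+\eps$ contains an integer $n$ with
$|A_n-\gamma\log(sn)-b(s)|<\eps$. Monotonicity gives
$A_{\lfloor z/s\rfloor}-b(s)\to\gamma\log z$, which is regular variation with
index $\gamma$. If $\alpha^{(n)}$ is regularly varying with index $\gamma'$, then
both $A-\gamma'\log Z$ and $A-\gamma\log Z$ are constant in a limit triple, so
$\gamma'=\gamma$.
\end{proof}

We do not know whether the assumption on $\alpha^{(n)}$ can be dropped for limits
with fixed discontinuities. The next statement needs no such assumption.

\begin{corollary}
If a scaling limit of a multiplicative family is almost surely continuous, then
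it is nonrandom.
\end{corollary}

\begin{proof}
Such a limit is not a rectangle and has no fixed discontinuities, while a
Poisson--Dirichlet diagram always has jumps.
\end{proof}

There are no further restrictions on the parameters. The difficulty in showing
this is that rows of length $k$ can fill only an area divisible by $k$, while
convergence is required along all integers $n$. We remove the arithmetic
irregularities by means of the factor $f_1$.

\begin{thm}\label{thm:conv}
Let $\theta\ge0$, $0\le\gamma\le1$, and let $H$ be any probability law on
$(0,\infty)$. Let $\alpha^{(n)}$ be regularly varying with index $\gamma$, with
$\alpha^{(n)}\to\infty$ and $n/\alpha^{(n)}\to\infty$. Then there is a
multiplicative family whose diagrams, scaled by $\alpha^{(n)}$, converge to the
Poisson--Dirichlet diagram with parameters $(\theta,\gamma,H)$.
\end{thm}

\begin{proof}
Let $Y$ have the law $H$, and put $\vartheta(n)=\theta+(\log\log n)^{-1/4}$.
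Split the integers into blocks $I_i=(n_i,n_{i+1}]$ with $n_i=i^3$. Their lengths
are $h_i\sim3n_i^{2/3}$. Choose $\eps_i\to0$ with $\eps_i\ge1/\log i$ so slowly
that
\[
\prob\bigl(\eps_i^{-2}\le Y\alpha^{(n_i)}\le\eps_i^2n_i\bigr)\to1.
\]
For $\eps_i^{-2}\le K\le\eps_i^2n_i$, let $Q_i(K)$ be the set of pairs $(k,j)$
with $j\in I_i$, $k\mid j$ and $K\le k\le(1+\eps_i)K$. For large $i$ we have
$|Q_i(K)|\ge\eps_ih_i/8$. Indeed, if $K\le\sqrt{n_i}$, there are at least
$\eps_iK/2$ values of $k$, each with at least $h_i/(4K)$ multiples in $I_i$. If
$K>\sqrt{n_i}$, the interval $[n_{i+1}/((1+\eps_i)K),\,n_i/K]$ contains at least
$\eps_in_i/(4K)$ integers $r$. Each has at least $h_iK/(2n_i)$ multiples
$j\in I_i$, and $(j/r,j)\in Q_i(K)$.

For large $i$, draw $K=Y\alpha^{(n_i)}$ conditioned to lie in the above range,
and then draw a pair uniformly from $Q_i(K)$. Let $\theta_{k,j}$ be
$\vartheta(n_i)h_i$ times the probability of obtaining $(k,j)$. On the finitely
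many remaining blocks put $\theta_{k,j}=0$. Only $k\ge2$ occur, and
$\theta_{k,j}\le C/\eps_i$ for $j\in I_i$. By the bound on the number of divisors
\cite[Thm.~317]{HW},
\[
\theta_j:=\sum_k\theta_{k,j}\le D(n):=\exp(C\log n/\log\log n),\qquad j\le n.
\]
Define
\[
f_k(z)=\exp\sum_{r\ge1}\frac{\theta_{k,kr}}{kr}z^r\quad(k\ge2),\qquad
f_1(z)=\sum_{j\ge0}g_jz^j,
\]
where $g_0=g_1=g_2=1$ and $g_j=j^{-1}\exp(\log j/\sqrt{\log\log j})$ for $j\ge3$.
Then all $a_n$ are positive. A bar will denote partial sums, as in
$\bar g_n=\sum_{j\le n}g_j$. The sequence $g_n$ is regularly varying with index
$-1$, and $\bar g_n\sim ng_n\sqrt{\log\log n}$.

\smallskip
We need an averaging formula. Let $b_n>0$ be regularly varying, and suppose that
\begin{equation}\label{eq:growth}
D(n)\,\bar b_{\lceil2n^{5/6}\rceil}=o\bigl(\vartheta(n)\bar b_n\bigr).
\end{equation}
Then for $\phi$ continuous on $[0,1]$ and $\psi$ bounded and continuous on
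$(0,\infty)$,
\begin{equation}\label{eq:avg}
\sum_{j\le n}\sum_k\theta_{k,j}\,\phi\Bigl(\frac jn\Bigr)
\psi\Bigl(\frac k{\alpha^{(j)}}\Bigr)b_{n-j}
=\vartheta(n)\Bigl(\BE\psi(Y)\sum_{j\le n}\phi\Bigl(\frac jn\Bigr)b_{n-j}
+o(\bar b_n)\Bigr).
\end{equation}
To see this, keep only the blocks contained in $[\sqrt n,\,n-n^{5/6}]$. The
discarded terms with $j\le2\sqrt n$ contribute $O(\sqrt n\,D(n)b_n)$, which is
negligible because $nb_n=O(\bar b_n)$. Those with $j\ge n-2n^{5/6}$ are
negligible by~\eqref{eq:growth}. A retained block $I_i$ has length $O(n^{2/3})$.
On it $b_{n-j}$ is constant up to a factor $1+o(1)$, and $\phi(j/n)$ is constant
up to a term $o(1)$. Also $\vartheta(n_i)\sim\vartheta(n)$, and by construction
\[
\sum_{j\in I_i}\sum_k\theta_{k,j}\,\psi(k/\alpha^{(j)})
=\vartheta(n_i)h_i\bigl(\BE\psi(Y)+o(1)\bigr).
\]
These estimates are uniform over the retained blocks, and summation
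gives~\eqref{eq:avg}.

\smallskip
Now we find the asymptotics of $a_n$. The sequence $g_n$
satisfies~\eqref{eq:growth}, and $ng_n=o(\vartheta(n)\bar g_n)$. So
\eqref{eq:avg} with $\phi=\psi=1$ yields
\[
v_n:=ng_n+\sum_{j\le n}\theta_jg_{n-j}\sim\vartheta(n)\bar g_n.
\]
Write $F=f_1G$, where $G=\exp\sum_j\theta_jx^j/j=\sum_lq_lx^l$. Comparing
coefficients in $xF'$ and in $F/(1-x)$ we get
\[
na_n=\sum_{l\le n}q_lv_{n-l},\qquad \bar a_n=\sum_{l\le n}q_l\bar g_{n-l}.
\]
For $l\le n$ we have $lq_l=\sum_j\theta_jq_{l-j}\le D(n)\bar a_n$. Hence the terms
with $n-l\le\sqrt n$ contribute at most $n^{-1/2+o(1)}\bar a_n$ to either sum. In
the other terms $v_{n-l}\sim\vartheta(n)\bar g_{n-l}$. Thus
\begin{equation}\label{eq:an}
na_n\sim\vartheta(n)\bar a_n.
\end{equation}
This means that $\log(\bar a_n/\bar a_{n-1})\sim\vartheta(n)/n$. So $\bar a_n$
and $a_n$ are regularly varying with indices $\theta$ and $\theta-1$, the radius
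of convergence is $1$, and $b_n=a_n$ satisfies~\eqref{eq:growth}.

\smallskip
A partition with law $\mu^{(n)}$ can be assembled from $R_1$ parts equal to one
and from $C_{k,j}$ rectangles of width $k$ and area $j$. Such a configuration of
total area $n$ has weight
$g_{R_1}\prod_{k,j}(\theta_{k,j}/j)^{C_{k,j}}/C_{k,j}!$. Choose one of the $n$
cells uniformly. It lies in a rectangle of width $k$ and area $j$ with
probability
\begin{equation}\label{eq:pick}
\frac{\theta_{k,j}\,a_{n-j}}{na_n},
\end{equation}
and given this, the remaining configuration has the corresponding law for area
$n-j$. By \eqref{eq:avg} with $b_n=a_n$ and by~\eqref{eq:an}, the pair
$(j/n,\,k/\alpha^{(j)})$ converges in distribution to a pair $(W,Y)$ of
independent variables, where
\[
\prob(1-W\le t)=\lim_n\bar a_{\lfloor tn\rfloor}/\bar a_n=t^\theta,
\qquad 0<t\le1.
\]
If $\theta=0$ then $W=1$, and the proof is complete. If $\theta>0$, repeat the
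choice in the remaining configuration. The areas of the successive rectangles,
divided by $n$, converge jointly to a $\PD(\theta)$ sequence $(P_i)$ in
size-biased order. By regular variation their widths, divided by $\alpha^{(n)}$,
converge to $Y_iP_i^\gamma$. Since $\sum P_i=1$, the mass outside the first $r$
rectangles is small for large $r$, and $\Pi^{(n)}$ converges
to~\eqref{eq:PD}.
\end{proof}

For every $\gamma\in[0,1]$ there is a nondecreasing sequence as in
Theorem~\ref{thm:conv}. A random rectangle is a Poisson--Dirichlet diagram with
$\theta=0$. So the last two theorems give the following description.

\begin{corollary}
A nondegenerate probability law on $\CS$ is the law of a scaling limit of some
multiplicative family, with a nondecreasing scaling sequence, if and only if it
is the law of a Poisson--Dirichlet diagram with $\theta\ge0$ and
$0\le\gamma\le1$.
\end{corollary}

\section{Examples}\label{sec:ex}

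\subsection*{Powers of one factor}
Let $f_k=f^{b_k}$ as in~\cite{Y}, with $\rho=1$, and put $B_k=b_1+\dots+b_k$.
Then $F(e^{-1/k})\ge f(1/e)^{B_k}$. If $\limsup B_k/\log k=\infty$, this is
incompatible with case (ii) of Theorem~\ref{thm:erg}. So every scaling limit that
is not almost surely a rectangle is nonrandom, however irregular the $b_k$ are.
The same conclusion holds for every multiplicative family with $\rho=\infty$. If
$\rho<\infty$ and $F(\rho)<\infty$, then by Lemma~\ref{lem:upper} only rectangles
are possible.

\subsection*{Partition functions with a pole}
Yakubovich~\cite{Y} showed that a pole of $F$ at $\rho$ excludes ergodicity in
the grand canonical ensemble. By Theorem~\ref{thm:erg}, in the small canonical
ensemble it excludes every limit shape except a rectangle. This exception is
needed: for $f_k(z)=1/(1-yz)$ with $y>1$ the limit shape is the unit
square~\cite{Y}. Under the assumptions of Theorem~\ref{thm:main}, the parameter
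$\theta$ is the order of the pole. For instance, take uniform partitions with
parts in a finite set $S$, where $1\in S$ and $|S|\ge2$. The vector
$(kR_k/n)_{k\in S}$ is asymptotically uniform on a simplex. This is the case
$\theta=|S|$, $\gamma=0$, with $H$ uniform on $S$.

\subsection*{Powers of random permutations}
Let $\sigma$ be an Ewens permutation with parameter $\theta$, and fix $d\ge2$. A
cycle of $\sigma$ of length $j$ produces $\gcd(j,d)$ cycles of $\sigma^d$ of equal
length. So the cycle type of $\sigma^d$ is multiplicative, with
$F(x)=(1-x)^{-\theta}$. Formula~\eqref{eq:pick} holds with
$\theta_{k,j}=\theta\,\one(k=j/\gcd(j,d))$. It gives a Poisson--Dirichlet diagram
with $\gamma=1$ and $Y=1/\gcd(U,d)$, where $U$ is uniform on $\{1,\dots,d\}$.

This is typical of the scaling $\alpha^{(n)}=n$. Suppose that for some
multiplicative family the ranked parts divided by $n$ converge in distribution to
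a random sequence with sum one. The corresponding measure $\Pi$ gives each point
$y$ a mass that is an integer multiple of $e^y$. By Theorem~\ref{thm:main}, the
limit is therefore obtained from $\PD(\theta)$, for some $\theta\ge0$, by cutting
the $i$th part into $J_i$ equal pieces, where the $J_i$ are independent and
identically distributed. In particular, the two-parameter laws of Pitman and
Yor~\cite{PY} with positive stable index are not limits of any multiplicative
family: their parts are distinct and decay like a power of the rank, whereas
those of $\PD(\theta)$ decay exponentially.

\begin{thebibliography}{99}

\bibitem{ABT} R.~Arratia, A.~D.~Barbour, S.~Tavar\'e, \textit{Logarithmic
Combinatorial Structures: a Probabilistic Approach}, European Mathematical
Society, 2003.

\bibitem{BKR} A.~A.~Balkema, C.~Kl\"uppelberg, S.~I.~Resnick, Limit laws for
exponential families, \textit{Bernoulli} \textbf{5} (1999), 951--968.

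\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, \textit{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{B} L.~V.~Bogachev, Unified derivation of the limit shape for
multiplicative ensembles of random integer partitions with equiweighted parts,
\textit{Random Structures Algorithms} \textbf{47} (2015), 227--266.

\bibitem{EG} M.~Erlihson, B.~Granovsky, Limit shapes of Gibbs distributions on
the set of integer partitions: the expansive case, \textit{Ann. Inst. H.
Poincar\'e Probab. Statist.} \textbf{44} (2008), 915--945.

\bibitem{FS} I.~Fatkullin, V.~Slastikov, Limit shapes for Gibbs ensembles of
partitions, arXiv:1801.00812.

\bibitem{FX} I.~Fatkullin, J.~Xue, Limit shapes for Gibbs partitions of sets,
arXiv:2008.01851.

\bibitem{Fe} T.~S.~Ferguson, A Bayesian analysis of some nonparametric problems,
\textit{Ann. Statist.} \textbf{1} (1973), 209--230.

\bibitem{Fr} B.~Fristedt, The structure of random partitions of large integers,
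\textit{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{H} J.~C.~Hansen, Order statistics for decomposable combinatorial
structures, \textit{Random Structures Algorithms} \textbf{5} (1994), 517--533.

\bibitem{HW} G.~H.~Hardy, E.~M.~Wright, \textit{An Introduction to the Theory of
Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{K67} J.~F.~C.~Kingman, Completely random measures, \textit{Pacific J.
Math.} \textbf{21} (1967), 59--78.

\bibitem{K77} J.~F.~C.~Kingman, The population structure associated with the
Ewens sampling formula, \textit{Theoret. Population Biol.} \textbf{11} (1977),
274--283.

\bibitem{K93} J.~F.~C.~Kingman, \textit{Poisson Processes}, Oxford University
Press, 1993.

\bibitem{Le} P.~L\'evy, Sur les s\'eries dont les termes sont des variables
\'eventuelles ind\'ependantes, \textit{Studia Math.} \textbf{3} (1931), 119--155.

\bibitem{Lu} E.~Lukacs, A characterization of the gamma distribution,
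\textit{Ann. Math. Statist.} \textbf{26} (1955), 319--324.

\bibitem{PY} J.~Pitman, M.~Yor, The two-parameter Poisson--Dirichlet distribution
derived from a stable subordinator, \textit{Ann. Probab.} \textbf{25} (1997),
855--900.

\bibitem{R} P.~C.~Rosenbloom, Probability and entire functions, in
\textit{Studies in Mathematical Analysis and Related Topics}, Stanford University
Press, 1962, 325--332.

\bibitem{ST} M.~Szalay, P.~Tur\'an, On some problems of the statistical theory of
partitions with application to characters of the symmetric group, I,
\textit{Acta Math. Acad. Sci. Hungar.} \textbf{29} (1977), 361--379.

\bibitem{T} H.~N.~V.~Temperley, Statistical mechanics and the partition of
numbers, II, \textit{Proc. Cambridge Philos. Soc.} \textbf{48} (1952), 683--697.

\bibitem{TVY} N.~Tsilevich, A.~Vershik, M.~Yor, An infinite-dimensional analogue
of the Lebesgue measure and distinguished properties of the gamma process,
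\textit{J. Funct. Anal.} \textbf{185} (2001), 274--296.

\bibitem{V} A.~M.~Vershik, Statistical mechanics of combinatorial partitions, and
their limit shapes, \textit{Funct. Anal. Appl.} \textbf{30} (1996), 90--105.

\bibitem{VS} A.~M.~Vershik, A.~A.~Shmidt, Limit measures arising in the
asymptotic theory of symmetric groups, I, \textit{Theory Probab. Appl.}
\textbf{22} (1977), 70--85.

\bibitem{Y} Yu.~Yakubovich, Ergodicity of multiplicative statistics,
arXiv:0901.4655.

\bibitem{Z} J.~Y.~Zhao, Universality of asymptotically Ewens measures on
partitions, arXiv:1105.1010.

\end{thebibliography}

\end{document}
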